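\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\Xint}{\mathcal X^{\mathrm{int}}}
\newcommand{\Ball}{\bar{\mathcal B}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\en}{\epsilon_{\mathrm n}}
\newcommand{\ed}{\epsilon_{\mathrm d}}
\newcommand{\emix}{\epsilon_{\mathrm{nd}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\prox}{\mathrm{prox}}

\begin{document}
\title{The Minimax Regret of Safe Pricing in Networks with Noisy and Time-Varying Demand}
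\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the utility that must be lost when a network with random and changing demand is operated through prices that may never overload it. A coordinator posts one price per resource, sees only a noisy measurement of the aggregate load, and must keep the mean load in a given convex set in all $T$ rounds with high probability. The price response is nonparametric and may drift by $\omega$ per round. We give a t\^atonnement rule for this problem and prove a matching lower bound for all safe algorithms. Up to logarithms, the minimax regret is of order $T^{2/3}+T\omega^{1/4}$ for Lipschitz price responses and $\sqrt T+T\omega^{1/3}$ for strongly monotone ones. The dimension enters only through the aspect ratio of the feasible set. For bounded aspect ratio, and apart from an additive $\mathcal O(\log T)$ term, the bounds agree up to constant factors in their dependence on the noise, the drift, the Lipschitz constant, the condition number and the confidence level. As a consequence, the realized load of $n$ users with arbitrary, possibly discrete and nonconcave, preferences can be kept feasible in every round at an average loss of $\tilde{\mathcal O}(n^{-1/2}+T^{-1/2})$.
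\end{abstract}

\section{Introduction}
Distribution feeders, communication links and roads are shared by users who choose their own consumption and do not disclose their preferences. Network utility maximization (NUM) coordinates such users through prices, which are usually computed by a dual gradient method \cite{kelly,low}. The demand induced by these prices is in general feasible only in the limit. This is a serious defect when each price is actually charged and an overload cannot be undone.

Turan, Hutchinson and Alizadeh \cite{spnum} therefore asked for \emph{safe} prices, whose induced demand is feasible at every iteration. Their algorithm, SPNUM, handles a general convex feasible set with $\mathcal O(\log T)$ regret. It estimates the Jacobian of each user's response by finite differences with steps of order $t^{-2}$. It thus needs individual prices, exact individual measurements, and fixed utilities that are strongly concave and smooth, with Lipschitz Hessians. The demand response programs that motivate safe pricing typically differ in three ways:
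\begin{enumerate}
\item Demand is random, and it changes over time.
\item Prices are attached to resources, and only the total load on each resource is measured.
\item Users saturate or make discrete choices, so the price response need not be differentiable or invertible.
\end{enumerate}
This paper asks whether safe pricing remains possible under all three conditions, and at what cost. Our contributions are as follows:
\begin{itemize}
\item We give an algorithm, safe t\^atonnement for NUM (STNUM), that is safe for any Lipschitz mean price response under noise and slow drift, and we bound its regret (Theorem~\ref{thm:upper}). It estimates no model of the users. Without drift, it adapts to the unknown condition number.
\item We prove a matching lower bound for every safe algorithm, already with one resource (Theorem~\ref{thm:lower}). Table~\ref{tab:rates} lists the resulting minimax rates.
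\item We remove all regularity assumptions on the users in large markets, where we keep the \emph{realized} load feasible (Corollary~\ref{cor:users}).
\end{itemize}
To our knowledge, these are the first safe pricing guarantees for a noisy nonparametric price response or a time-varying one, and the first minimax characterization in either setting.

\begin{table}[h]
\centering
\caption{The minimax regret is $M$ times the largest of the three row minima (Corollary~\ref{cor:minimax}). Here $L$ is the Lipschitz constant, $M$ the price scale, $\kappa$ the condition number, $\omega$ the drift, and $v=\sigma^2\log(4T^2/\delta)$ for noise level $\sigma$ and failure probability $\delta$.}
\label{tab:rates}
\begin{tabular}{lcc}
\hline
Source of loss & Lipschitz response & Strongly monotone response\\
\hline
Noise & $(LMv)^{1/3}\,T^{2/3}$ & $(\kappa vT)^{1/2}$\\
Drift & $(LM\omega)^{1/2}\,T$ & $\kappa\omega\,T$\\
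Noise and drift & $(LMv\omega)^{1/4}\,T$ & $(\kappa v\omega)^{1/3}\,T$\\
\hline
\end{tabular}
\end{table}

The main difficulty is that noise accumulates in the price, while safety has to hold in every round. Bounding the distance between the noisy and noise-free price paths leads only to $T^{3/4}$ regret. We instead bound the excess demand directly, by comparing the noisy path with noise-free paths started at geometrically spaced times in the past. Old errors are large, but the dynamics have had time to smooth them out, and their effects form a convergent series. The lower bound shows that the resulting speed is optimal, because a safe algorithm must inspect each of many narrow price intervals before it may cross it.

\noindent\textbf{Related work:}
\begin{enumerate}
\item \emph{Safe pricing:} We take the idea of a diminishing safety margin from \cite{spnum} and its predecessor \cite{sdgm}, which treat exact, stationary responses. The closest work with noise is \cite{bandit}. It obtains $\tilde{\mathcal O}(n^{5/3}T^{2/3})$ regret for $n$ individually observed users under linear constraints, when each response is a stationary mixture of known basis functions. We reach the same exponent of $T$ without a parametric model or individual observations, and $\sqrt T$ for strongly monotone responses.
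\item \emph{Pricing without per-round safety:} Prices that maximize welfare can be learned from observed purchases \cite{roth}. Dual gradient methods have $\mathcal O(\sqrt T)$ regret when only the total consumption over the horizon is constrained \cite{balseiro}. For demand response with a linear mean response, \cite{cavraro} bounds the expected tracking error under noise and drift. These methods do not keep the load feasible in every round.
\item \emph{Safe exploration:} For a scalar monotone Lipschitz response, one can advance the action in proportion to its certified slack \cite{wang}. With several resources, prices have no such order, and relieving one resource can overload another. Our lower bound uses a change of measure on each price interval, in the spirit of lower bounds for monotone action sequences \cite{chen}. Its division of time into periods follows the practice of nonstationary optimization \cite{besbes}.
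\item \emph{Stochastic gradient methods:} Last-iterate bounds are known for function values \cite{liu,condat} and for mean-square residuals \cite{tamizholi}. We need a high-probability bound on the residual of \emph{every} iterate, under drift. Our proof uses a discrete form of Brezis's regularizing estimate for gradient flows \cite{brezis} and Pinelis's method for vector martingales \cite{pinelis}. The use of geometric scales is related to recursive regularization \cite{allenzhu}.
\end{enumerate}

\noindent\textbf{Paper Organization:} Sections~\ref{sec:setup} and~\ref{sec:alg} present the model and the algorithm. Section~\ref{sec:analysis} establishes safety and the regret bound, Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:users} treats arbitrary users. Complete proofs are in the Appendix.

\noindent\textbf{Notation and Basic Definitions:} Norms are Euclidean, $[T]=\{1,\dots,T\}$, and $\Ball(r)$ is the closed ball of radius $r$ about the origin. For a convex compact set $\X$, we write $\Xint$ for its interior, $\Pi_\X$ for the projection onto it, and $h_\X(p)=\max_{y\in\X}\ip{p}{y}$ for its support function. For convex $\psi$, $\partial\psi$ is the subdifferential and $\prox_\psi(z)=\arg\min_q\{\psi(q)+\|q-z\|^2/2\}$. The letter $C$ denotes a universal constant that may change between occurrences. We choose numerical constants to make the proofs easy to check and do not optimize them.

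\section{Problem Setup}\label{sec:setup}
A network has $m$ resources. The loads it can carry form a known convex compact set $\X\subset\R^m$ of diameter at most $R$. In round $t\in[T]$ the coordinator posts a price $p^t\in\R^m$. User $i$ has a private, possibly random, utility $u_i^t$ and chooses $z_i$ to maximize $u_i^t(z_i)-\ip{p^t}{A_iz_i}$, where $A_iz_i$ is the load that the choice creates. The expected surplus
\[
\phi^t(p)=\sum_{i=1}^n\E\max_{z_i}\{u_i^t(z_i)-\ip{p}{A_iz_i}\}
\]
is convex. Its negative gradient $g^t=-\nabla\phi^t$ is the mean load, which we call the \emph{price response}. The coordinator knows neither $u_i^t$ nor $A_i$, and observes only
\[
x^t=g^t(p^t)+\xi^t .
\]
Formally, an instance consists of a deterministic sequence of convex differentiable functions $\phi^t:\R^m\to\R$ and a noise process. We set $\phi^{T+1}=\phi^T$.

Let $f^t(x)=\inf_p\{\phi^t(p)+\ip px\}$. No allocation with mean load $x$ has expected utility above $f^t(x)$, and the price $p$ earns exactly $f^t(g^t(p))=\phi^t(p)+\ip{p}{g^t(p)}$. We measure regret against the best feasible allocation of each round:
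\[
\Reg(T)=\sum_{t=1}^T\Big(\max_{x\in\X}f^t(x)-f^t(g^t(p^t))\Big).
\]

\begin{assumption}\label{as:response}
Each $g^t$ is $L$-Lipschitz. For some $\kappa\in[1,\infty]$, we have $\ip{g^t(p)-g^t(q)}{q-p}\ge(L/\kappa)\|p-q\|^2$ whenever $g^t(p),g^t(q)\in\Xint$.
\end{assumption}
For $\kappa=\infty$ the second condition holds automatically. For $\kappa<\infty$ we call the response strongly monotone.

\begin{assumption}\label{as:noise}
Conditionally on $p^t$ and the past, $\E\xi^t=0$ and $\E\exp(\|\xi^t\|^2/\sigma^2)\le e$ (with $\xi^t=0$ if $\sigma=0$). Moreover, $\|g^{t+1}(p)-g^t(p)\|\le\omega$ for all $t$ and $p$.
\end{assumption}

\begin{assumption}\label{as:start}
The coordinator knows $p^0$, $r>0$ and $M\ge r/L$ such that $\|p^0\|\le M$ and $g^1(p^0)+\Ball(2r)\subseteq\X$. For each $t$ there is a price $\bar p^t$, not necessarily known, with $\|\bar p^t\|\le M$ and $\|g^t(\bar p^t)-g^1(p^0)\|\le r/16$.
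\end{assumption}
The second part says that drift does not put the initial load out of reach of bounded prices. Without drift it holds with $\bar p^t=p^0$. We call $\Gamma=R/r\ge4$ the \emph{aspect ratio}.

\begin{definition}
An algorithm is \textbf{$\delta$-safe} on a class of instances if, on each of them, with probability at least $1-\delta$ we have $g^t(p^t)\in\X$ for all $t\in[T]$.
\end{definition}
This is the notion of safety used in \cite{bandit}. If $\xi^t$ is metering error, it constrains the physical load. Section~\ref{sec:users} treats the case in which $\xi^t$ is a physical fluctuation.

\begin{example}[The setting of \cite{spnum}]\label{ex:source}
Let $A_i$ place $z_i$ in the $i$th block of the load vector. Suppose $u_i$ is concave, and is twice continuously differentiable, $\mu$-strongly concave and $L_u$-smooth on the projection $\X_i$ of $\X$. Restrict user $i$ to $\X_i$. The response is then $1/\mu$-Lipschitz, and it equals the unrestricted response whenever it lies in $\Xint$, where our algorithm keeps it. For two such prices, $q-p=H(g(p)-g(q))$, where $-H$ is an averaged Hessian and $\mu I\preceq H\preceq L_uI$. Hence Assumption~\ref{as:response} holds with $L=1/\mu$ and $\kappa=L_u/\mu$.
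\end{example}

\begin{example}[Link prices]
Let $A=[A_1\cdots A_n]$ be a routing matrix, and let each user have a $\mu$-strongly concave utility on an interval of nonnegative rates. Then Assumption~\ref{as:response} holds with $L=\|A\|^2/\mu$ and $\kappa=\infty$, whether or not users saturate. Since loads are nonnegative, the capacity constraints $x\le c$ can be written as $\X=\{x:-c\le x\le c\}$.
\end{example}

\section{Safe T\^atonnement Algorithm for NUM}\label{sec:alg}
Throughout, we set
\[
D=32\Gamma M,\qquad \eta=\frac1{2L},\qquad \ell=\log\frac{4T^2}{\delta},\qquad v=\sigma^2\ell,\qquad B(\eps)=1+\Big\lfloor\frac{2^{40}v}{\eps^2}\Big\rfloor .
\]

\subsection{Shrunk Sets and the Residual of a Price}
The algorithm first computes an estimate $x^\circ$ of $g^1(p^0)$. For a \emph{margin} $\eps\in(0,r]$, it works with the shrunk set and the regularized dual function
\[
\X(\eps)=x^\circ+\Big(1-\frac\eps r\Big)(\X-x^\circ),\qquad
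\Phi^{t,\eps}(p)=\phi^t(p)+\frac\lambda2\|p\|^2+h_{\X(\eps)}(p),\qquad\lambda=\frac{\eps}{2D}.
\]
Since $\X(r)=\{x^\circ\}$, the price $p^0$ nearly clears the market at margin $r$. The algorithm preserves this property as the margin decreases. We quantify it as follows.

\begin{definition}
For an integer $k\ge1$, the \textbf{residual} of $p$ at scale $k$ is
\[
\rho_k^{t,\eps}(p)=\min\Big\{\|w\|+\frac{\|p-q\|}{\eta k}:\ q\in\R^m,\ w\in\partial\Phi^{t,\eps}(q)\Big\}.
\]
\end{definition}
The minimum is attained because $\partial\Phi^{t,\eps}$ has a closed graph. By definition, the residual is nonincreasing in $k$, is $1/(\eta k)$-Lipschitz in $p$, and changes by at most $\omega$ from one round to the next. We omit superscripts that are clear from context.

\subsection{Description of the Algorithm}
\begin{algorithm}[h]
\caption{Safe T\^atonnement for NUM (STNUM), stopped after round $T$}\label{alg}
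\begin{algorithmic}[1]
\STATE \textbf{Input:} $p^0,r,R,M,L,\sigma,T,\delta$, and a floor $\eps_{\min}\in[0,r]$.
\STATE \emph{(Initialization)} Post $p^0$ for $B(r)$ rounds and let $x^\circ$ be the average observation. Set $p_1=p^0$ and $\eps=r$.
\FOR{$j=1,2,\dots$}
\STATE \emph{(Measurement)} Post $p_j$ for $B(\eps)$ rounds and let $\bar x_j$ be the average observation.
\STATE \emph{(Supply)} Set $\lambda=\eps/(2D)$ and $y_j=\Pi_{\X(\eps)}\big(\bar x_j+(1/\eta-\lambda)p_j\big)$.
\STATE \emph{(Price update)} Set $p_{j+1}=p_j+\eta(\bar x_j-y_j-\lambda p_j)$.
\STATE \emph{(Test)} If $\|p_{j+1}-p_j\|\le2^{-9}\eta\eps$, set $\eps\leftarrow\max\{\eps_{\min},(1-2^{-9}/\Gamma)\eps\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} moves the price in the direction of the excess demand $\bar x_j-y_j$, and reduces the margin only when the price has nearly stopped moving. We call iteration $j$ a \emph{batch} and denote its first round by $t_j$. An \emph{epoch} is a run of batches that ends when the test is passed, so the margin is constant within an epoch.

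Put $\psi=h_{\X(\eps)}$. By Moreau's decomposition, $\prox_{\eta\psi}(z)=z-\eta\Pi_{\X(\eps)}(z/\eta)$, and so
\[
p_{j+1}=\prox_{\eta\psi}\big(p_j+\eta(\bar x_j-\lambda p_j)\big).
\]
This is a noisy proximal gradient step on $\Phi^{t_j,\eps}$. Its noise-free version, with the response frozen at round $t_j$, is
\[
S_j=\prox_{\eta\psi}\circ G_j,\qquad G_j(p)=p+\eta\big(g^{t_j}(p)-\lambda p\big).
\]

\section{Feasibility and Regret Analysis}\label{sec:analysis}
Let $K(\eps)=\min\{\kappa,LM/\eps\}$, and define the critical margins
\begin{equation}\label{eq:margins}
\begin{gathered}
\en=\min\{(LMv/T)^{1/3},(\kappa v/T)^{1/2}\},\qquad
\ed=\min\{(LM\omega)^{1/2},\kappa\omega\},\\
\emix=\min\{(LMv\omega)^{1/4},(\kappa v\omega)^{1/3}\},\qquad
\eps^\star=\max\{\en,\ed,\emix\},
\end{gathered}
\end{equation}
where entries containing $\kappa$ are omitted if $\kappa=\infty$. When positive, these margins satisfy
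\begin{equation}\label{eq:roots}
\frac{K(\en)v}{\en^2}=T,\qquad K(\ed)=\frac{\ed}\omega,\qquad\frac{K(\emix)v}{\emix^2}=\frac{\emix}\omega .
\end{equation}
To interpret them, note that at margin $\eps$ a safe price step has length about $\eps/L$. About $K(\eps)$ such steps may be needed, each taking $\max\{1,v/\eps^2\}$ rounds. They must be completed before the horizon ends, and before the drift uses up the margin.

The first lemma reduces both safety and efficiency to a bound on the residual.

\begin{lemma}\label{lem:geometry}
Suppose $\|x^\circ-g^1(p^0)\|\le r/16$, and let $\eps\in(0,r]$.
\begin{enumerate}
\item[(a)] If $w\in\partial\Phi^{t,\eps}(q)$ and $\|w\|\le\eps/8$, then $\|q\|\le D$.
\item[(b)] If $\rho_1^{t,\eps}(p)\le\eps/8$, then $g^t(p)\in\Xint$ and $\max_\X f^t-f^t(g^t(p))\le D\eps$.
\end{enumerate}
\end{lemma}

The second lemma says that $k$ noise-free steps turn a residual at scale $k$ into one at scale $1$, with almost no loss. Let $c_1=2$ and $c_k=\sqrt{k/(k-1)}$ for $k\ge2$.

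\begin{lemma}\label{lem:smoothing}
Let $S=S_j$, and take $\Phi$ and $\rho$ at the round $t_j$ and the margin of batch $j$. For every $p$:
\begin{enumerate}
\item[(a)] There is $w\in\partial\Phi(Sp)$ with $\|w\|\le\|p-Sp\|/\eta\le2\rho_1(p)$.
\item[(b)] $\rho_1(S^kp)\le c_k\rho_k(p)$ for every $k\ge1$.
\end{enumerate}
\end{lemma}

The third lemma bounds the deviation from a noise-free path. For a margin $\eps$, write
\[
\nu=2\sqrt{v/B(\eps)}\le2^{-19}\eps,\qquad\bar\omega=\omega B(\eps)
\]
for the noise and the drift per batch.

\begin{lemma}\label{lem:noise}
The following event $\mathcal E$ has probability at least $1-\delta$. If the initialization is completed, then $\|x^\circ-g^1(p^0)\|\le\nu+\bar\omega$, evaluated at $\eps=r$. Whenever batches $j,\dots,j+k-1$ are completed and use the same margin,
\begin{equation}\label{eq:deviation}
\|p_{j+k}-S_j^kp_j\|\le\eta\big(\nu\sqrt k+\bar\omega k^2\big).
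\end{equation}
\end{lemma}
The three lemmas are proved in Appendices~\ref{app:geometry}--\ref{app:noise}.

\subsection{Feasibility Analysis}
The noise term in \eqref{eq:deviation} grows like $\sqrt k$. The key estimate is that its effect on the residual does not grow at all.

\begin{proposition}\label{prop:tracking}
On $\mathcal E$, if batches $j,\dots,j+k-1$ are completed and use the same margin $\eps$, then
\[
\rho_1^{t_{j+k},\eps}(p_{j+k})\le8\,\rho^{t_j,\eps}_{\lceil k/2\rceil}(p_j)+108\,\nu+32\,\bar\omega k .
\]
\end{proposition}
The proof is in Appendix~\ref{app:tracking}. We use this estimate twice. It shows that the residual stays small throughout an epoch. Since the first term decays with $k$, it also shows that the epoch ends.

\begin{proposition}\label{prop:safety}
Let Assumptions~\ref{as:response}--\ref{as:start} hold, and suppose that
\begin{equation}\label{eq:floor}
\eps_{\min}:=2^{77}\,\Gamma\max\{\ed,\emix\}\le r .
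\end{equation}
On $\mathcal E$, every round with margin $\eps$ has $g^t(p^t)\in\Xint$ and regret at most $D\eps$, where the initialization counts as margin $r$. An epoch with margin $\eps$ has at most $N(\eps)+1$ batches, where $N(\eps)=\lceil2^{16}\Gamma K(\eps)\rceil$.
\end{proposition}
The proof is in Appendix~\ref{app:safety}. Condition \eqref{eq:floor} is vacuous when $\omega=0$.

\subsection{Regret Analysis}
\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{as:response}--\ref{as:start} and condition \eqref{eq:floor} hold, and let $\delta\in(0,1)$. With probability at least $1-\delta$, Algorithm~\ref{alg} satisfies $g^t(p^t)\in\Xint$ for all $t\in[T]$, and
\[
\Reg(T)\le C\,\Gamma^2M\big(T\eps^\star+\Gamma LM\log(eT)\big).
\]
\end{theorem}
\noindent\emph{Proof outline:} The margins decrease geometrically. An epoch with margin $\eps$ costs about $K(\eps)(\eps+v/\eps)$, up to factors of $\Gamma$ and $M$. We sum this over margins above a threshold of order $\Gamma\eps^\star$, and charge every other round at that threshold. Details are in Appendix~\ref{app:upper}.

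\begin{remark}
The algorithm uses $\kappa$ and $\omega$ only through $\eps_{\min}$. For stationary demand, the same algorithm therefore has regret $\tilde{\mathcal O}(T^{2/3})$ on all instances and $\tilde{\mathcal O}(\sqrt{\kappa T})$ on strongly monotone ones. In particular, the setting of \cite{spnum} admits $\tilde{\mathcal O}(\sqrt T)$ regret under noise, by Example~\ref{ex:source}.
\end{remark}

\section{Fundamental Limits of Safe Pricing}\label{sec:lower}
Let $\eps_0^\star$ be the value of $\eps^\star$ in \eqref{eq:margins} when $v$ is replaced by $v_0=\sigma^2\log(1/\delta)$.

\begin{theorem}\label{thm:lower}
Let $m=1$, $\X=[0,4r]$, $p^0=M$, $LM\ge8r$, $\kappa\in[100,\infty]$, $\sigma,\omega\ge0$ and $\delta\le10^{-4}$. Consider any algorithm, possibly randomized, that is $\delta$-safe on the instances satisfying Assumptions~\ref{as:response}--\ref{as:start} with these parameters. On one of these instances, with probability at least $1/2$,
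\[
\Reg(T)\ge2^{-17}MT\min\{r,\eps_0^\star\}.
\]
\end{theorem}
\noindent\emph{Proof outline:} The response stays about $\eps$ below capacity over a plateau of about $K(\eps)$ price intervals, each of width about $\eps/L$. Any interval could hide a rise above capacity, so a safe algorithm spends about $\max\{1,v_0/\eps^2\}$ rounds in each before crossing it. Until it has crossed them all, it loses about $M\eps$ per round. Drift can recreate this uncertainty every $\mathcal O(1+\eps/\omega)$ rounds. Details are in Appendix~\ref{app:lower}.

If $\delta\le\min\{1/T,10^{-4}\}$, then $v_0\le v\le4v_0$, and so $\eps_0^\star\le\eps^\star\le2\eps_0^\star$. The two theorems then combine as follows.

\begin{corollary}\label{cor:minimax}
Fix $\Gamma\ge4$ and consider all dimensions and feasible sets with $R\le\Gamma r$. Let $LM\ge8r$, $\kappa\ge100$, $\delta\le\min\{1/T,10^{-4}\}$ and $\en\le r$, and let \eqref{eq:floor} hold. The best regret that a $\delta$-safe algorithm can guarantee with probability $1-\delta$ is $\Theta(MT\eps^\star)$, up to an additive $\mathcal O(LM^2\log(eT))$. The hidden constants depend only on $\Gamma$.
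\end{corollary}
The smallness conditions on noise and drift are of the right order. If $\en\le r$ or \eqref{eq:floor} fails, Theorem~\ref{thm:lower} gives linear regret $\Omega(MrT)$ for fixed $\Gamma$.

\section{Hard Constraints with Arbitrary Users}\label{sec:users}
Tolerance to noise lets the coordinator create the Lipschitz property by randomizing prices, a standard smoothing device \cite{duchi}. Suppose that in each round, each of $n$ users independently draws a type from a fixed, user-specific distribution. A type is a compact set of load vectors in $\Ball(b)$, together with a uniformly bounded upper semicontinuous utility on that set. The set may be finite and the utility need not be concave. The realized load $x^t$ is the average of the vectors chosen by the users. Let $\mathrm{OPT}$ be the supremum of the expected average utility over all allocation rules with mean load in $\X$.

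\begin{corollary}\label{cor:users}
Suppose $\Ball(3r)\subseteq\X$, and that every type chooses the zero vector at all prices within a known distance $\varrho_0>0$ of a known price $p^0$. There is a constant $C'$, depending only on $m,b,r,R,\|p^0\|,\varrho_0$, such that the following holds when $\min\{n,T\}\ge C'\ell$. Let $\varrho=\sqrt{\ell/n}+\sqrt{\ell/T}$. There is an algorithm that observes only $x^t$ and charges each user a common price $p^t$ plus an independent perturbation of norm at most $\varrho$, such that with probability at least $1-2\delta$,
\[
x^t\in\X\ \text{ for all }t\in[T],\qquad\frac1T\sum_{t=1}^T(\mathrm{OPT}-U^t)\le C'\varrho .
\]
Here $U^t$ is the expected average utility given $p^t$.
\end{corollary}
The proof is in Appendix~\ref{app:users}.

\section{Conclusion}
Safe pricing does not require exact measurements, stationary users, individual prices or a model of the price response. A t\^atonnement rule with a slowly shrinking margin suffices, and no safe algorithm has a better dependence on the noise and the drift. Some questions remain. We have not determined the optimal dependence on $\Gamma$, the algorithm needs upper bounds on $L$, $\sigma$ and $\omega$, and our numerical constants are far too conservative for direct use.

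\begin{thebibliography}{99}
\bibitem{kelly} F. Kelly, A. Maulloo, and D. Tan, ``Rate control for communication networks: shadow prices, proportional fairness and stability,'' \emph{J. Oper. Res. Soc.}, vol.~49, 1998.
\bibitem{low} S. Low and D. Lapsley, ``Optimization flow control I: basic algorithm and convergence,'' \emph{IEEE/ACM Trans. Netw.}, vol.~7, 1999.
\bibitem{spnum} B. Turan, S. Hutchinson, and M. Alizadeh, ``A safe first-order method for pricing-based resource allocation in safety-critical networks,'' arXiv:2310.03808.
\bibitem{sdgm} B. Turan and M. Alizadeh, ``Safe dual gradient method for network utility maximization problems,'' arXiv:2208.04446.
\bibitem{bandit} S. Hutchinson, B. Turan, and M. Alizadeh, ``Safe pricing mechanisms for distributed resource allocation with bandit feedback,'' arXiv:2307.15785.
\bibitem{roth} A. Roth, A. Slivkins, J. Ullman, and Z. S. Wu, ``Multidimensional dynamic pricing for welfare maximization,'' arXiv:1607.05397.
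\bibitem{balseiro} S. Balseiro, H. Lu, and V. Mirrokni, ``The best of many worlds: dual mirror descent for online allocation problems,'' \emph{Oper. Res.}, vol.~71, 2023.
\bibitem{cavraro} G. Cavraro, A. Bernstein, and E. Dall'Anese, ``Demand response under stochastic, price-dependent user behavior,'' arXiv:2603.15983.
\bibitem{wang} Z. Wang, A. Wagenmaker, and K. Jamieson, ``Best arm identification with safety constraints,'' arXiv:2111.12151.
\bibitem{chen} N. Chen, ``Multi-armed bandit requiring monotone arm sequences,'' arXiv:2106.03790.
\bibitem{besbes} O. Besbes, Y. Gur, and A. Zeevi, ``Non-stationary stochastic optimization,'' \emph{Oper. Res.}, vol.~63, 2015.
\bibitem{liu} Z. Liu and Z. Zhou, ``Revisiting the last-iterate convergence of stochastic gradient methods,'' arXiv:2312.08531.
\bibitem{condat} L. Condat and P. Richt\'arik, ``Exact last-iterate bounds and optimal stepsizes for proximal stochastic gradient descent,'' arXiv:2611.32428.
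\bibitem{tamizholi} R. Tamizholi, S. Chandak, and R. Singh, ``Optimal last-iterate bounds for nonexpansive stochastic approximation,'' arXiv:2611.13846.
\bibitem{brezis} H. Brezis, ``Propri\'et\'es r\'egularisantes de certains semi-groupes non lin\'eaires,'' \emph{Israel J. Math.}, vol.~9, 1971.
\bibitem{pinelis} I. Pinelis, ``Optimum bounds for the distributions of martingales in Banach spaces,'' \emph{Ann. Probab.}, vol.~22, 1994.
\bibitem{allenzhu} Z. Allen-Zhu, ``How to make the gradients small stochastically: even faster convex and nonconvex SGD,'' in \emph{NeurIPS}, 2018.
\bibitem{duchi} J. Duchi, P. Bartlett, and M. Wainwright, ``Randomized smoothing for stochastic optimization,'' \emph{SIAM J. Optim.}, vol.~22, 2012.
\bibitem{beck} A. Beck, \emph{First-Order Methods in Optimization}. SIAM, 2017.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem:geometry}}\label{app:geometry}
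Translate the loads so that $x^\circ=0$. This replaces $\X$ by $\X-x^\circ$ and $\phi^t(p)$ by $\phi^t(p)+\ip{x^\circ}{p}$, and leaves $\Phi$ and the regret unchanged. Drop the index $t$, and write $s=\eps/r$ and $h=h_\X$. By Assumption~\ref{as:start},
\[
\Ball(r)\subseteq\X\subseteq\Ball(R),\qquad\|g(\bar p)\|\le r/8 .
\]
Every $w\in\partial\Phi(q)$ has the form
\begin{equation}\label{eq:subgradient}
w=\lambda q-g(q)+(1-s)y,\qquad y\in\X,\qquad\ip yq=h(q)\ge r\|q\| .
\end{equation}

(a) Convexity of $\phi$ gives $\ip{g(q)-g(\bar p)}{q-\bar p}\le0$. Substituting \eqref{eq:subgradient},
\[
(1-s)(r\|q\|-RM)+\lambda\|q\|(\|q\|-M)\le\ip{w+g(\bar p)}{q-\bar p}\le\frac r4(\|q\|+M).
\]
Suppose $\|q\|>D$. Then $RM\le r\|q\|/32$, $M\le\|q\|/32$ and $\lambda\|q\|\ge sr/2$. The left side is at least $\frac{31}{32}(1-s/2)r\|q\|\ge\frac{31}{64}r\|q\|$, and the right side is at most $\frac{33}{128}r\|q\|$. This is a contradiction.

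(b) Let $(q,w)$ attain $\rho_1(p)$. Then $\|w\|+2L\|p-q\|\le\eps/8$, and $\|q\|\le D$ by (a). Therefore
\[
\|g(p)-(1-s)y\|\le L\|p-q\|+\|w\|+\lambda D\le\frac{5\eps}8<sr .
\]
Since $(1-s)y+\Ball(sr)\subseteq\X$, we get $g(p)\in\Xint$.

For every price $a$ we have $\max_\X f\le\phi(a)+h(a)$. Combine this bound at $q$ and at $\bar p$ with weights $1-s$ and $s$, and subtract $f(g(q))=\phi(q)+\ip q{g(q)}$:
\[
\max_\X f-f(g(q))\le\big[(1-s)h(q)-\ip q{g(q)}\big]+s\big[\phi(\bar p)-\phi(q)\big]+sRM .
\]
By \eqref{eq:subgradient}, the first bracket equals $\ip q{w-\lambda q}\le D\eps/8$. By convexity, the second bracket is at most $\ip{g(\bar p)}{q-\bar p}\le rD/4$. Also $sRM=D\eps/32$. Finally, $\|p\|\le D+r/(16L)\le2D$, so
\[
f(g(q))-f(g(p))\le\ip p{g(q)-g(p)}\le2D\cdot\frac\eps{16}.
\]
The total is at most $(\frac18+\frac14+\frac1{32}+\frac18)D\eps\le D\eps$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:smoothing}}\label{app:smoothing}
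Write $\Phi=F+\psi$ with $F=\phi^{t_j}+\frac\lambda2\|\cdot\|^2$, so that $G=G_j=I-\eta\nabla F$. Since $\lambda\le L$, the gradient of $F$ is $1/\eta$-Lipschitz. We use two standard consequences \cite[Theorems 5.8 and 10.16]{beck}: for all $a$ and $q$,
\begin{gather}
\|Ga-Gq\|^2\le\ip{Ga-Gq}{a-q},\label{eq:firm}\\
\Phi(Sa)-\Phi(q)\le\frac{\|a-q\|^2-\|Sa-q\|^2}{2\eta}.\label{eq:proxineq}
\end{gather}
In particular, $G$ and $S$ are nonexpansive.

Let $a_i=S^ip$ and $w_i=(Ga_{i-1}-Ga_i)/\eta$. The optimality condition of the proximal step gives $w_i\in\partial\Phi(a_i)$. By \eqref{eq:firm},
\begin{equation}\label{eq:w}
\eta\|w_i\|^2\le\ip{w_i}{a_{i-1}-a_i},\qquad\text{and hence}\qquad\eta\|w_i\|\le\|a_{i-1}-a_i\|.
\end{equation}
If $w\in\partial\Phi(q)$, then $q=\prox_{\eta\psi}(Gq+\eta w)$, so
\begin{equation}\label{eq:step}
\|q-Sq\|\le\eta\|w\| .
\end{equation}
Thus $\|p-Sp\|\le\eta\|w\|+2\|p-q\|$ for every such pair $(q,w)$. With \eqref{eq:w} at $i=1$, this proves (a), and also (b) for $k=1$.

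Now let $k\ge2$. By \eqref{eq:w} and \eqref{eq:step}, $\eta\|w_{i+1}\|\le\|a_i-a_{i+1}\|\le\eta\|w_i\|$. By convexity and \eqref{eq:w}, $\Phi(a_{i-1})-\Phi(a_i)\ge\eta\|w_i\|^2$. Hence $\Phi(a_i)\ge\Phi(a_k)+(k-i)\eta\|w_k\|^2$ for $i\le k$. Let $(q,w)$ attain $\rho_k(p)$. Summing \eqref{eq:proxineq} over $a=a_0,\dots,a_{k-1}$ gives
\[
k\big(\Phi(a_k)-\Phi(q)\big)+\frac{\eta k(k-1)}2\|w_k\|^2\le\frac{\|p-q\|^2-\|a_k-q\|^2}{2\eta}.
\]
We also have
\[
k\big(\Phi(q)-\Phi(a_k)\big)\le k\|w\|\,\|a_k-q\|\le\frac{\eta k^2}2\|w\|^2+\frac{\|a_k-q\|^2}{2\eta}.
\]
Adding the two inequalities gives $k(k-1)\|w_k\|^2\le k^2\|w\|^2+\|p-q\|^2/\eta^2$. Therefore $\rho_1(a_k)\le\|w_k\|\le c_k\rho_k(p)$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}
We first show, following \cite{pinelis}, that if $\E\xi=0$ and $\E e^{\|\xi\|^2/\sigma^2}\le e$, then for every fixed $z$ and $\theta\ge0$,
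\begin{equation}\label{eq:cosh}
\E\cosh(\theta\|z+\xi\|)\le e^{\theta^2\sigma^2}\cosh(\theta\|z\|).
\end{equation}
The Hessian of $\cosh\|\cdot\|$ at $z$ has norm at most $\cosh\|z\|$. So the second derivative of $\tau\mapsto\cosh(\theta\|z+\tau\xi\|)$ on $[0,1]$ is at most $\theta^2\|\xi\|^2e^{\tau\theta\|\xi\|}\cosh(\theta\|z\|)$. In Taylor's formula the linear term has mean zero, and we obtain
\[
\E\cosh(\theta\|z+\xi\|)\le\cosh(\theta\|z\|)\,\E\big[e^{\theta\|\xi\|}-\theta\|\xi\|\big].
\]
If $\theta\sigma\le1$, then \eqref{eq:cosh} follows from $e^x-x\le e^{x^2}$ and Jensen's inequality. If $\theta\sigma>1$, it follows from $\theta\|\xi\|\le\theta^2\sigma^2/2+\|\xi\|^2/(2\sigma^2)$ and Jensen's inequality.

Fix $j$ and $k$, and condition on the history before batch $j$. This determines $t_j$, $\eps$, $B=B(\eps)$ and $S_j$. Let $d_i=\|p_{j+i}-S_j^ip_j\|$. Let $I_i$ be the indicator that batches $j,\dots,j+i-1$ fit in the horizon and use the margin $\eps$, with $I_0=1$. Then $I_i\le I_{i-1}$, and $I_i$ is known before batch $j+i-1$ begins. During that batch the response differs from $g^{t_j}$ by at most $\bar\omega i$. If $I_i=1$, nonexpansiveness of the proximal map gives
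\[
d_i\le\Big\|z+\frac\eta B\sum_{t\in\text{batch }j+i-1}\xi^t\Big\|+\eta\bar\omega i,\qquad z=G_jp_{j+i-1}-G_jS_j^{i-1}p_j .
\]
Here $z$ is known before the batch begins, and $\|z\|\le d_{i-1}$. Apply \eqref{eq:cosh} to each of the $B$ noise terms in turn, and use $\cosh(x+y)\le e^y\cosh x$ for $y\ge0$. Induction on $i$ yields
\[
\E\big[I_k\cosh(\theta d_k)\big]\le\exp\big(k\theta^2\eta^2\sigma^2/B+\theta\eta\bar\omega k^2\big).
\]
If $\sigma>0$, Markov's inequality with $\theta=\sqrt{\ell B/k}/(\eta\sigma)$ shows that the event that $I_k=1$ and \eqref{eq:deviation} fails has probability at most $2e^{-\ell}$. If $\sigma=0$, then \eqref{eq:deviation} holds surely. The same argument with one batch and $z=0$ covers the initialization. There are at most $T^2$ pairs $(j,k)$, and $2(T^2+1)e^{-\ell}\le\delta$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:tracking}}\label{app:tracking}
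Consider a block of $\tau$ consecutive batches starting at batch $i$, all within the given range. Let $\tau'\ge\tau/3$ be an integer. We use the Lipschitz and drift properties of the residual, then Lemma~\ref{lem:smoothing}(b) and \eqref{eq:deviation}:
\begin{align}
\rho_{\tau'}^{t_{i+\tau}}(p_{i+\tau})
&\le\rho_1^{t_i}(S_i^\tau p_i)+\frac{\|p_{i+\tau}-S_i^\tau p_i\|}{\eta\tau'}+\bar\omega\tau\nonumber\\
&\le c_\tau\,\rho_\tau^{t_i}(p_i)+\frac{3\nu}{\sqrt\tau}+4\bar\omega\tau .\label{eq:block}
\end{align}

Set $k_0=k$ and $k_{a+1}=\lfloor k_a/2\rfloor$, and let $A$ be the index with $k_A=1$. Split the $k$ batches, in order, into blocks of lengths $\tau_a=k_a-k_{a+1}=\lceil k_a/2\rceil$ for $a=0,\dots,A$. Then $\tau_A=1$. For $a<A$ we have $\tau_a\le2\tau_{a+1}+1\le3\tau_{a+1}$ and $\tau_a\ge2^{A-a-1}$. Since $c_\tau$ decreases in $\tau$,
\[
\prod_ac_{\tau_a}\le4\prod_{i\ge1}(1-2^{-i})^{-1/2}<8,\qquad
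\sum_a\tau_a^{-1/2}\le1+\sum_{i\ge0}2^{-i/2}<4.5,\qquad\sum_a\tau_a=k .
\]
Apply \eqref{eq:block} to block $a$ with $\tau'=\tau_{a+1}$, and to the last block with $\tau'=1$. Chaining these inequalities gives
\[
\rho_1^{t_{j+k}}(p_{j+k})\le8\big(\rho^{t_j}_{\lceil k/2\rceil}(p_j)+13.5\,\nu+4\bar\omega k\big),
\]
which is the claim. \hfill$\square$

\section{Proof of Proposition~\ref{prop:safety}}\label{app:safety}
Every margin used lies in $[\eps_{\min},r]$. For such a margin $K(\eps)\ge1$, so $N=N(\eps)\le2^{17}\Gamma K(\eps)$. As $K$ is nonincreasing, \eqref{eq:roots} gives $\omega K(\eps)\le\ed$ and $\omega K(\eps)v/\eps^2\le\emix$. Hence, by \eqref{eq:floor},
\begin{equation}\label{eq:small}
\bar\omega N\le2^{17}\Gamma(\ed+2^{40}\emix)\le2^{-19}\eps,\qquad\nu\le2^{-19}\eps .
\end{equation}

During the initialization, $\|g^t(p^0)-g^1(p^0)\|\le\bar\omega<2r$, so the mean load is in $\Xint$. The regret in such a round is at most $\max_{x\in\X}\ip{p^0}{x-g^t(p^0)}\le MR\le Dr$. Afterwards, on $\mathcal E$, we have $\|x^\circ-g^1(p^0)\|\le2^{-18}r$, so Lemma~\ref{lem:geometry} applies. We show by induction that an epoch with first batch $j$ and margin $\eps$ satisfies
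\begin{equation}\label{eq:invariant}
\rho_1^{t_j,\eps}(p_j)\le2^{-7}\eps .
\end{equation}
In the first epoch, $\partial\Phi(p^0)$ consists of $\lambda p^0-g^{t_1}(p^0)+x^\circ$. Its norm is at most $r/256+\nu+2\bar\omega\le2^{-7}r$, so \eqref{eq:invariant} holds. Now assume \eqref{eq:invariant} for some epoch.

\emph{Step 1: The epoch is safe.} Let $0\le k\le N$, and suppose batch $j+k$ belongs to the epoch. By Proposition~\ref{prop:tracking}, \eqref{eq:small} and \eqref{eq:invariant}, every round $t$ of that batch satisfies
\[
\rho_1^{t}(p_{j+k})\le\frac\eps{16}+108\nu+33\bar\omega N\le\frac\eps8 .
\]
Lemma~\ref{lem:geometry}(b) then gives feasibility and regret at most $D\eps$.

\emph{Step 2: The epoch ends by batch $j+N$.} Let $p^\star$ minimize $\Phi^{t_j,\eps}$, and let $(q,w)$ attain the residual in \eqref{eq:invariant}. By Lemma~\ref{lem:geometry}(b), both $g^{t_j}(q)$ and $g^{t_j}(p^\star)$ lie in $\Xint$. Put $\alpha=\lambda+L/\kappa$. Assumption~\ref{as:response} and monotonicity of $\partial\psi$ give $\ip w{q-p^\star}\ge\alpha\|q-p^\star\|^2$. Since $\eta\le1/\alpha$,
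\[
\|p_j-p^\star\|\le\|p_j-q\|+\|w\|/\alpha\le2^{-7}\eps/\alpha .
\]
Moreover, $L/\alpha\le\min\{\kappa,L/\lambda\}\le64\Gamma K(\eps)$. Using the pair $(p^\star,0)$ in the definition of the residual,
\[
\rho^{t_j}_{\lceil N/2\rceil}(p_j)\le\frac{4L\|p_j-p^\star\|}N\le\frac{2\Gamma K(\eps)\eps}N\le2^{-15}\eps .
\]
Suppose batch $j+N$ belongs to the epoch and is completed. By \eqref{eq:deviation} with $k=1$, Lemma~\ref{lem:smoothing}(a) and Proposition~\ref{prop:tracking},
\[
\frac{\|p_{j+N+1}-p_{j+N}\|}\eta\le2\rho_1^{t_{j+N}}(p_{j+N})+\nu+\bar\omega\le2^{-11}\eps+217\nu+65\bar\omega N\le2^{-9}\eps .
\]
So the test is passed, and Step 1 covers the whole epoch.

\emph{Step 3: The next epoch satisfies \eqref{eq:invariant}.} Suppose the test is passed in batch $i$, and let $q=S_ip_i$. By \eqref{eq:deviation}, $\|p_{i+1}-q\|\le\eta(\nu+\bar\omega)$. By Lemma~\ref{lem:smoothing}(a), some $w\in\partial\Phi^{t_i,\eps}(q)$ has $\|w\|\le2^{-9}\eps+\nu+\bar\omega$. Lemma~\ref{lem:geometry}(a) then gives $\|q\|\le D$.

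The new margin $\eps'$ satisfies $0\le\eps-\eps'\le2^{-9}\eps/\Gamma$. Keep $y$ fixed in \eqref{eq:subgradient}, and pass from $(t_i,\eps)$ to $(t_{i+1},\eps')$. This produces an element of $\partial\Phi^{t_{i+1},\eps'}(q)$ that differs from $w$ by at most
\[
\bar\omega+(\eps-\eps')\Big(\frac12+\Gamma\Big)\le\bar\omega+\frac98\,2^{-9}\eps .
\]
Therefore
\[
\rho_1^{t_{i+1},\eps'}(p_{i+1})\le\frac{17}8\,2^{-9}\eps+2\nu+3\bar\omega\le3\cdot2^{-9}\eps\le2^{-7}\eps',
\]
which completes the induction. \hfill$\square$

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
We work on $\mathcal E$, where Proposition~\ref{prop:safety} gives feasibility. Let $\bar\eps=\max\{\eps_{\min},\Gamma\en,r/T\}$. Rounds with margin at most $\bar\eps$ contribute at most $DT\bar\eps\le CD\Gamma T\eps^\star+Dr$ to the regret.

The margins above $\bar\eps$ form a geometric sequence with ratio $1-2^{-9}/\Gamma$, and each is used in one epoch. There are at most $C\Gamma\log(eT)$ of them, and their reciprocals sum to at most $C\Gamma/\bar\eps$. Counting the initialization as an extra batch, an epoch with margin $\eps>\bar\eps$ contributes at most
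\[
D\eps\,(N(\eps)+2)B(\eps)\le CD\Gamma K(\eps)\Big(\eps+\frac v\eps\Big)\le CD\Gamma\Big(LM+\frac{K(\bar\eps)v}\eps\Big).
\]
These contributions sum to at most $CD\Gamma^2\big(LM\log(eT)+K(\bar\eps)v/\bar\eps\big)$. Since $\bar\eps\ge\Gamma\en$, \eqref{eq:roots} gives $K(\bar\eps)v/\bar\eps\le T\en/\Gamma$. The theorem follows from $D=32\Gamma M$ and $r\le LM$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Regret is nonnegative in every feasible round, so we may assume $\eps_0^\star>0$. Set
\[
\eps=2^{-12}\min\{r,\eps_0^\star\},\qquad
J=\Big\lfloor\min\Big\{\frac\kappa8,\frac{LM}{32\eps}\Big\}\Big\rfloor,\qquad
\bar k=\Big\lfloor\frac{v_0}{128\eps^2}\Big\rfloor,\qquad Q=J(\bar k+1).
\]
Then $J\ge12$ and $J\ge K(\eps)/64$. The noise is independent Gaussian with variance $\sigma^2/4$, which satisfies Assumption~\ref{as:noise}.

\emph{Step 1: The price responses.} Let $W=8\eps/L$ and $\pi_j=M-(2r-3\eps)/L-jW$ for $0\le j\le J$. Since $2r/L\le M/4$ and $JW\le M/4$, we have $\pi_J\ge M/2$. Let $g_0$ be the continuous piecewise linear function with $g_0(M)=2r$ and slope
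\[
-L/2\ \text{ on }(-\infty,\pi_J],\qquad-L/\kappa\ \text{ on }[\pi_J,\pi_0],\qquad-L\ \text{ on }[\pi_0,M+2r/L],\qquad0\ \text{ afterwards}.
\]
Then $g_0(\pi_0)=4r-3\eps$ and $g_0(\pi_J)\le4r-2\eps$. For $j\in[J]$, let
\[
g_j(p)=g_0(p)+4\eps\min\{1,\max\{0,(\pi_{j-1}-p)/W\}\}.
\]
Thus $g_j=g_0$ for $p\ge\pi_{j-1}$, while $g_j=g_0+4\eps>4r$ for $p\le\pi_j$. Every convex combination of $g_0,\dots,g_J$ has slopes in $[-L,-L/\kappa]$ where it is positive, and equals $2r$ at $M$. Any sequence of such combinations therefore satisfies Assumptions~\ref{as:response} and~\ref{as:start}, with $\bar p^t=M$.

Under $g_0$, the load equals $4r$ at a price $p^\star\ge\pi_J-6\eps/L\ge M/4$. We have $f(x)\le f(4r)-p^\star(4r-x)$ for all $x$. Hence any price $p>\pi_J$ incurs regret at least $M\eps/2$ under $g_0$.

\emph{Step 2: The plateau cannot be crossed quickly.} Let $(g^t)$ be an admissible instance, and let $\mathcal I\subseteq[T]$ be an interval of at most $Q/2$ rounds. Suppose that for each $j\in[J]$ there is an admissible instance $(g_j^t)$ that agrees with $(g^t)$ before $\mathcal I$ and, for $t\in\mathcal I$, satisfies
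\begin{equation}\label{eq:alternatives}
|g_j^t-g^t|\le4\eps,\qquad g_j^t=g^t\ \text{ on }[\pi_{j-1},\infty),\qquad g_j^t>4r\ \text{ on }(-\infty,\pi_j].
\end{equation}
Write $\Prob$ and $\Prob_j$ for the corresponding laws of the interaction. We claim that
\begin{equation}\label{eq:cross}
\Prob\big(p^t\le\pi_J\text{ for some }t\in\mathcal I\big)\le2\delta^{1/4}.
\end{equation}

Let $E_j$ be the event that a price at most $\pi_j$ is posted during $\mathcal I$, and that at most $\bar k$ earlier rounds of $\mathcal I$ have a price in $(\pi_j,\pi_{j-1})$. Safety gives $\Prob_j(E_j)\le\delta$. Stop the interaction, before the load is observed, as soon as a price in $\mathcal I$ is at most $\pi_j$ or is the $(\bar k+1)$th one in $(\pi_j,\pi_{j-1})$. Otherwise stop at the end of $\mathcal I$. The stopped history determines $E_j$.

By \eqref{eq:alternatives}, the likelihood ratio $\Lambda=d\Prob/d\Prob_j$ of this history is a product of at most $\bar k$ Gaussian ratios, each with a mean shift of at most $4\eps$. Each has conditional second moment at most $\exp(64\eps^2/\sigma^2)$. Hence $\E_j\Lambda^2\le\exp(64\bar k\eps^2/\sigma^2)\le\delta^{-1/2}$. If $\sigma=0$, then $\bar k=0$ and $\Lambda=1$. By the Cauchy--Schwarz inequality, $\Prob(E_j)\le\delta^{1/4}$.

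The intervals $(\pi_j,\pi_{j-1})$ are disjoint and $|\mathcal I|\le J(\bar k+1)/2$. So at most $J/2$ of them receive more than $\bar k$ prices during $\mathcal I$. If a price at most $\pi_J$ is posted, at least $J/2$ of the events $E_j$ therefore occur. Markov's inequality proves \eqref{eq:cross}.

\emph{Step 3: The case $Q\ge2T$.} Take $g^t=g_0$, $g_j^t=g_j$ and $\mathcal I=[T]$. By \eqref{eq:cross} and Step 1, the regret is at least $MT\eps/2$ with probability at least $1-2\delta^{1/4}$.

\emph{Step 4: The case $Q<2T$.} In this step the critical margins are computed with $v_0$. We have
\[
Q\ge\max\{12,\ K(\eps)/64,\ 2^{-13}K(\eps)v_0/\eps^2\}.
\]
If $\eps\le2^{-12}\en$, then \eqref{eq:roots} would give $Q\ge2^{11}T$, which is excluded. So $\omega>0$, and $\eps\le2^{-12}\ed$ or $\eps\le2^{-12}\emix$. In either case \eqref{eq:roots} gives $Q\ge48\eps/\omega$. With $H=\lceil4\eps/\omega\rceil$, it follows that
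\[
6H\le6+24\eps/\omega\le Q<2T .
\]

Divide time into periods of $3H$ rounds. In the $i$th round of a period, let $\theta^t=i/H$ for $i\le H$, let $\theta^t=2-i/H$ for $H<i\le2H$, and let $\theta^t=0$ otherwise. Take
\[
g^t=\theta^tg_1+(1-\theta^t)g_0 .
\]
Fix a complete period, and let $\mathcal I$ be its last $2H$ rounds. Define $g_j^t=g^t$ before $\mathcal I$, $g_j^t=\theta^tg_1+(1-\theta^t)g_j$ during $\mathcal I$, and $g_j^t=g_j$ afterwards. Since $\theta^t=1$ in the round before $\mathcal I$, all these sequences drift by at most $4\eps/H\le\omega$ per round. They satisfy \eqref{eq:alternatives}, and $|\mathcal I|\le Q/2$.

By \eqref{eq:cross}, with probability at least $1-2\delta^{1/4}$ all prices in the last $H$ rounds of the period exceed $\pi_J$. In those rounds $g^t=g_0$, so together they cost at least $HM\eps/2$. There are at least $T/(6H)$ complete periods. By Markov's inequality, with probability at least $1-4\delta^{1/4}$ this cost is incurred in at least half of them. With probability at least $1-\delta$, no round has negative regret. Hence
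\[
\Reg(T)\ge MT\eps/24\ge2^{-17}MT\min\{r,\eps_0^\star\}
\]
with probability at least $1-4\delta^{1/4}-\delta\ge1/2$. \hfill$\square$

\section{Proof of Corollary~\ref{cor:users}}\label{app:users}
In this proof, $\mathcal O(\cdot)$ hides constants that depend only on $m,b,r,R,\|p^0\|,\varrho_0$. Draw each user's perturbation $\zeta$ uniformly from $\Ball(\varrho)$. Let $\phi_0$ be the expected average surplus without perturbations, and let $\phi(p)=\E\phi_0(p+\zeta)$. Then $\phi\ge\phi_0$ by Jensen's inequality. The surplus of each type is convex and $b$-Lipschitz. It is therefore differentiable almost everywhere, with gradient equal to minus the chosen vector. So the mean load is $g=-\nabla\phi$.

The laws of $p+\zeta$ and $q+\zeta$ are at total variation distance $\mathcal O(\|p-q\|/\varrho)$. Hence Assumption~\ref{as:response} holds with $L=\mathcal O(1/\varrho)$ and $\kappa=\infty$. We take $M=\max\{1,\|p^0\|\}$, and enlarge $L$ if necessary so that $LM\ge r$.

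The noise $\xi^t$ is an average of $n$ conditionally independent centered vectors of norm at most $2b$. By \eqref{eq:cosh}, its conditional tail satisfies $\Prob(\|\xi^t\|>a)\le2\exp(-na^2/(16b^2))$. Integrating this tail shows that Assumption~\ref{as:noise} holds with $\sigma=8b/\sqrt n$ and $\omega=0$. It also shows that, with probability at least $1-\delta$, we have $\|\xi^t\|\le\Delta:=4b\sqrt{\ell/n}$ for all $t\in[T]$.

For $C'$ large enough, $\Delta\le r$ and $\varrho\le\varrho_0$. The set $\X'=(1-\Delta/(3r))\X$ then satisfies $\Ball(2r)\subseteq\X'$ and $\X'+\Ball(\Delta)\subseteq\X$. Since $g(p^0)=0$, Assumption~\ref{as:start} holds for $\X'$. Run Algorithm~\ref{alg} on $\X'$. With probability at least $1-2\delta$, all realized loads lie in $\X$ and the regret bound of Theorem~\ref{thm:upper} holds.

It remains to compare with $\mathrm{OPT}$. An allocation rule with mean load $x$ has expected utility at most $\phi_0(p)+\ip px\le\phi(p)+\ip px$ for every $p$. Hence $\mathrm{OPT}\le\max_\X f$. Since $f$ is concave and $f(x)\le f(0)+\ip{p^0}x$,
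\[
\max_{\X'}f\ge\max_\X f-\frac{\Delta MR}{3r}.
\]
The perturbation changes a user's payment by at most $b\varrho$, so $U^t\ge f(g(p^t))-b\varrho$. By Theorem~\ref{thm:upper},
\[
\frac1T\sum_{t=1}^T(\mathrm{OPT}-U^t)=\mathcal O\Big(\varrho+\Delta+\Big(\frac{\ell}{\varrho nT}\Big)^{1/3}+\frac{\ell}{\varrho T}\Big)=\mathcal O(\varrho),
\]
where the last step uses $\ell/n\le\varrho^2$, $\ell/T\le\varrho^2$ and $\ell\ge1$. \hfill$\square$

\end{document}
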